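\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\em Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\str}{\mathrm{str}}

\begin{document}
\title{Rank Tables and Bracket Lists: Simpler Structures for Fast Text Indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cole, Kopelowitz and Lewenstein showed that a text of length $n$ over an alphabet $\Sigma\subset\{1,\dots,cn\}$ can be indexed deterministically, in $O(n)$ time and space, so that a pattern of length $m$ is found in $O(m+\log|\Sigma|)$ time. Their suffix tray, like the faster indexes that followed it, classifies the nodes of the suffix tree by the sizes of their subtrees.

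We prove the same theorem without a suffix tree. We add to the suffix array one table of at most $3n$ letter counts, filled in a single scan. One lookup per pattern letter gives the position of the pattern in the suffix array with an error smaller than $|\Sigma|$, and a binary search removes the error. The bound on the error goes back to work of Orlandi and Venturini, and of Gagie, on compressed indexes.

We also give a short proof of the online companion theorem. If a linear-space suffix tree can be extended by a letter in worst-case time $f(n,|\Sigma|)$, then the same query time can be maintained in linear space and $O(f(n,|\Sigma|)+\log|\Sigma|)$ worst-case time per letter. The proof needs no order maintenance, no dynamic structure for longest common prefix queries, and no work spread over several updates.
\end{abstract}

\section{Introduction}\label{sec:intro}

In {\em text indexing} a text $S$ of length $n$ is prepared in advance, so that the occurrences of a pattern $P$ of length $m$ can later be found without reading $S$ again. There are two classical solutions in linear space. The suffix tree~\cite{W73} chooses among up to $|\Sigma|$ edges at each node and answers a query in $O(m\log|\Sigma|)$ time. The suffix array~\cite{MM93} is searched by bisection in $O(m+\log n)$ time.

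Cole, Kopelowitz and Lewenstein~\cite{CKL15} improved on both with the {\em suffix tray}, which is built deterministically in linear time and answers queries in $O(m+\log|\Sigma|)$ time. They keep the suffix tree nodes that have at least $|\Sigma|$ leaves, divide these into three kinds, give each kind its own way of choosing an edge, and hang suffix array intervals between them. Fischer and Gawrychowski~\cite{FG15} lowered the query time to $O(m+\log\log|\Sigma|)$ by equipping such a decomposition with deterministic dictionaries and predecessor structures. The packed index of Bille, G{\o}rtz and Skjoldjensen~\cite{BGS17} and the compressed index of Munro, Navarro and Nekrich~\cite{MNN17} also start from a suffix tree divided into heavy and light nodes.

Our question is how little is needed for the suffix tray theorem, and the answer is that the suffix tree can be dropped. The backward search of Ferragina and Manzini~\cite{FM05} locates $P$ in the suffix array with one counting query per letter. A table of all the answers would have about $n|\Sigma|$ entries. We keep every $|\Sigma|$-th column, which takes linear space, and accept a wrong answer at each step. The total error stays below $|\Sigma|$, so a binary search among $2|\Sigma|$ suffixes finishes the query. This is Theorem~\ref{thm:static}.

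The ingredients have appeared before. Orlandi and Venturini~\cite{OV11}, who wanted to estimate the number of occurrences in very little space, found that backward search can be run on sampled counts without the errors adding up. Gagie~\cite{G12} used this with tables sampled at evenly spaced positions, in order to query an index on disk sequentially. His note is the closest work to Section~\ref{sec:static}, and our update rule is the mirror image of his. Counting letters in chunks of length $|\Sigma|$ is familiar from Golynski, Munro and Rao~\cite{GMR06}, and the binary search is that of Manber and Myers~\cite{MM93}. Our contribution is the observation that together they prove the theorem, which we have not seen made elsewhere. We prove both the error bound and the binary search bound below. The only result quoted for Theorem~\ref{thm:static} is linear-time suffix sorting with longest common prefixes, which the suffix tray needs as well.

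The second result of~\cite{CKL15} concerns a text that grows at its left end. Given any online suffix tree construction, their {\em suffix trist} keeps the $O(m+\log|\Sigma|)$ query time for an extra $O(\log|\Sigma|)$ worst-case time per letter. It relies on the balanced indexing structure of Amir et al.~\cite{AKLL05}, and through it on order maintenance and on a dynamic structure for longest common prefixes. It also builds counters and arrays gradually, and must show that they are ready in time. Later online indexes are faster and more involved. Fischer and Gawrychowski~\cite{FG15} use weighted exponential search trees, and Kucherov and Nekrich~\cite{KN26} recently obtained $O(m)$ queries with randomized constant-time updates.

Theorem~\ref{thm:online} reproves the online result. Here we do keep two ideas of~\cite{CKL15}: a size threshold of $|\Sigma|$, and arrays at the few nodes with two children above the threshold. The rest is replaced by pieces of the Euler tour of the suffix tree, stored in balanced trees as in~\cite{HK99}. (Breslauer and Italiano~\cite{BI13} use this tour for a different purpose.) Each update is then at most four insertions into one list and at most one cut. Theorem~\ref{thm:static} does not depend on this part of the paper.

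\section{Sorted Strings, Common Prefixes and Binary Search}\label{sec:search}

We work on a word RAM and measure space in words. All bounds are deterministic and worst-case. Strings are ordered lexicographically, a proper prefix coming first, and $\lcp(U,V)$ is the length of the longest common prefix of $U$ and $V$. The symbol $\#$ is larger than every letter and occurs in no text or pattern. Patterns are nonempty.

\begin{definition}
Let $Y_1<\dots<Y_k$ be strings whose letters can be read in constant time. An {\em lcp tree} for them is a balanced binary tree with leaves $Y_1,\dots,Y_k$. The {\em value} of the leaf $Y_i$ is $\lcp(Y_i,Y_{i+1})$ for $i<k$, and is arbitrary for $i=k$. Each node stores the number of leaves below it, the first of them, and the minimum of their values.
\end{definition}

Given the values, the tree is built bottom-up in $O(k)$ time. For $U<V<W$ we have $\lcp(U,W)=\min\{\lcp(U,V),\lcp(V,W)\}$. Hence a node with leaves $Y_L,\dots,Y_{R-1}$, where $R\le k$, stores $\lcp(Y_L,Y_R)$. The next lemma is the usual suffix array search~\cite{MM93}.

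\begin{lemma}\label{lem:mm}
Given an lcp tree and a string $P$ of length $m$, one can count the $Y_i$ smaller than $P$, and find the first $Y_i\ge P$ if there is one, in $O(m+\log k)$ time.
\end{lemma}

\begin{proof}
Compare $P$ with $Y_1$, and stop if $P\le Y_1$. Otherwise descend from the root. At a node with leaves $Y_L,\dots,Y_{R-1}$ we maintain $Y_L<P\le Y_R$, together with $\alpha=\lcp(P,Y_L)$ and $\beta=\lcp(P,Y_R)$. Here $Y_{k+1}$ is an imaginary largest string, for which $\beta=0$. At a leaf the answers are $L$ and $Y_R$.

At an internal node let $Y_M$ be the first leaf of the right child. To move down, it is enough to know $\lcp(P,Y_M)$ and the order of $P$ and $Y_M$. Suppose that $\alpha\ge\beta$, and read $t=\lcp(Y_L,Y_M)$ from the left child.
\begin{itemize}
\item If $t<\alpha$, then $P$ agrees with $Y_L$ on the first $t+1$ letters, which decide that $Y_L<Y_M$. So $P<Y_M$ and $\lcp(P,Y_M)=t$. The number $\max\{\alpha,\beta\}$ does not change.
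\item If $t\ge\alpha$, then $P$ and $Y_M$ agree on $\alpha$ letters, and we compare them from there on. Each further matching letter increases $\max\{\alpha,\beta\}$ by one.
\end{itemize}
If $\beta>\alpha$, then $R\le k$, and we argue symmetrically with $t=\lcp(Y_M,Y_R)$, read from the right child. Since $\max\{\alpha,\beta\}$ never decreases and is at most $m$, the descent takes $O(m+\log k)$ time.
\end{proof}

\section{Rank Tables}\label{sec:static}

Let $S$ be a text of length $n$ over $\Sigma\subset\{1,\dots,cn\}$. Using an array of length $cn$, rename the letters that occur in $S$ as $1,\dots,\sigma$, in increasing order. Then $\sigma\le\min\{n,|\Sigma|\}$. The same array translates a pattern in $O(m)$ time, and a pattern containing any other letter is rejected.

Let $X_0<X_1<\dots<X_n$ be the suffixes of $S$, where $X_0$ is the empty string $\varepsilon$. For a text over $\{1,\dots,n\}$, their starting positions and the numbers $\lcp(X_j,X_{j+1})$ can be computed deterministically in $O(n)$ time~\cite{KSB06,KLAAP01}.

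\begin{definition}
The {\em rank} $r(Y)$ of a string $Y$ is the number of suffixes smaller than $Y$. For a letter $a$ and an integer $y\ge0$, let
\[
F_a(y)=r(a)+\bigl|\{\,j : 0\le j\le n,\ j<y,\ aX_j \text{ is a suffix of } S\,\}\bigr| .
\]
\end{definition}

The suffixes that begin with $P$ are the $X_j$ with $r(P)\le j<r(P\#)$, so a query amounts to computing two ranks. Backward search~\cite{FM05} rests on the following identity.

\begin{obs}\label{obs:step}
$r(aY)=F_a(r(Y))$ for every letter $a$ and string $Y$.
\end{obs}

Indeed, a suffix is smaller than $aY$ exactly when it is smaller than the string $a$, or has the form $aX_j$ with $X_j<Y$. The last condition says that $j<r(Y)$.

\subsection{Rank Table Construction}

The index consists of the text, the renaming array, the suffix array, and two more items.
\begin{itemize}
\item \underline{The rank table} holds $F_a(q\sigma)$ for $1\le a\le\sigma$ and $0\le q\le\lfloor n/\sigma\rfloor+1$. It has at most $n+2\sigma\le3n$ entries. To fill it, keep one counter per letter $a$, starting at $r(a)$, which is one plus the number of letters of $S$ smaller than $a$. Scan $X_0,\dots,X_n$, each time incrementing the counter of the letter that precedes $X_j$ in $S$, if there is one. Copy the counters into the table at the start, after every $\sigma$ suffixes, and at the end.
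\item \underline{The blocks} are the sets $B_q=\{X_j: q\sigma\le j<(q+1)\sigma\}$. Each nonempty block gets an lcp tree.
\end{itemize}
All of this takes $O(n)$ time and space.

\subsection{Answering Index Queries}

Call $y$ an {\em estimate} of $r$ if $r\le y<r+\sigma$. The next lemma carries an estimate through Observation~\ref{obs:step} with one lookup (compare~\cite{OV11,G12}).

\begin{lemma}\label{lem:estimate}
If $y$ is an estimate of $r\ge0$, then
\begin{equation}\label{eq:rule}
y'=F_a\bigl(\sigma\lfloor y/\sigma\rfloor\bigr)+(y\bmod\sigma)
\end{equation}
is an estimate of $F_a(r)$.
\end{lemma}

\begin{proof}
Put $z=\sigma\lfloor y/\sigma\rfloor$, so that $y'=F_a(z)+(y-z)$. When its argument grows by one, $F_a$ grows by $0$ or $1$. Therefore $F_a(r)\le F_a(y)\le y'$, and
\[
y'-F_a(r)\;\le\;\max\{0,z-r\}+(y-z)\;=\;\max\{y-z,\;y-r\}\;<\;\sigma ,
\]
as required.
\end{proof}

To compute $r(P)$, start with $y=r(\varepsilon)=0$ and apply (\ref{eq:rule}) for the letters $a$ of $P$, from last to first. By Observation~\ref{obs:step} and Lemma~\ref{lem:estimate}, $y$ is always an estimate of the rank of the part of $P$ read so far. In particular $0\le y\le n+\sigma$, so every lookup falls inside the table.

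After these $m$ steps let $q=\lfloor y/\sigma\rfloor$. Then $(q-1)\sigma<r(P)<(q+1)\sigma$, and so
\[
r(P)=\max\{0,(q-1)\sigma\}+\bigl|\{X\in B_{q-1}\cup B_q : X<P\}\bigr| .
\]
At most two applications of Lemma~\ref{lem:mm} give the last term in $O(m+\log\sigma)$ time. The rank $r(P\#)$ is found in the same way, starting with $y=r(\#)=n+1$. The occurrences of $P$ are the suffix array entries between the two ranks. This proves the suffix tray theorem of~\cite{CKL15}.

\begin{theorem}\label{thm:static}
For a text of length $n$ over an alphabet $\Sigma\subset\{1,\dots,cn\}$, where $c$ is a constant, there is an index that (1) has size $O(n)$, (2) is built deterministically in $O(n)$ time, and (3) counts the occurrences of a pattern of length $m$, and finds one if there is any, in $O(m+\log|\Sigma|)$ time. Listing all $occ$ occurrences takes $O(occ)$ more time.
\end{theorem}

For example, let $S={\tt banana}$, so that $\sigma=3$. The table rows for {\tt a}, {\tt b} and {\tt n} are $(1,2,3,4)$, $(4,4,5,5)$ and $(5,7,7,7)$. For $P={\tt nan}$ the estimates are $0,5,4,8$, and the true ranks are $0,5,2,6$. The search ends in $B_1=\{{\tt anana},{\tt banana},{\tt na}\}$ and $B_2=\{{\tt nana}\}$, and returns $r(P)=3+3$.

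\section{Bracket Lists: The Online Setting}\label{sec:online}

We now allow {\em text extensions}, which replace $S$ by $aS$. The setting is that of~\cite{CKL15}. The alphabet $\Sigma=\{1,\dots,\sigma\}$, with $\sigma\ge2$, is fixed in advance. It includes an end marker, which is the initial text and is never added again. An {\em oracle} maintains the suffix tree in linear space and $f(n,\sigma)$ time per extension. An extension adds one leaf, whose parent is either an old node or a new node that subdivides an edge. The oracle reports these nodes and their string depths.

The tree has at most $2n$ nodes. Write $\str(u)$ for the string of a node $u$, and $d(u)$ for its length. Each node stores its parent, $d(u)$, and the position of one occurrence of $\str(u)$, counted from the right end of $S$. Thus any letter of $\str(u)$ can be read in constant time. Each node also keeps its children in a balanced search tree, ordered by the first letters of their edges.

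We use one standard fact~\cite{T83,CLRS09}. In a balanced tree with $k$ items at its leaves, one can insert next to a given leaf, split at a given leaf, or concatenate, in $O(\log k)$ worst-case time. Fields that are computable in constant time from a node's two children can be maintained within this bound, and all the fields of an lcp tree are of this kind.

\subsection{Heavy Nodes and Their Lists}

\begin{definition}
A node is {\em heavy} if it is the root or has at least $\sigma$ proper descendants, and {\em light} otherwise. The {\em owner} of a non-root node $u$ is its lowest heavy proper ancestor. The {\em opening} and {\em closing brackets} of $u$ are the strings $\str(u)$ and $\str(u)\#$. For a heavy node $h$, the {\em bracket list} $\mathcal L(h)$ is the sorted list of the brackets of the nodes owned by $h$.
\end{definition}

Ancestors of heavy nodes are heavy, and a heavy node stays heavy. In sorted order the brackets follow a depth-first traversal of the tree. In particular, those strictly between the two brackets of $u$ are the brackets of its proper descendants.

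\begin{lemma}\label{lem:lists}
Each bracket list has at most $2\sigma^2$ items. The longest common prefix of a bracket of $u$ and its successor in its list has length $d(u)$ for the opening bracket, and $d(\mathrm{parent}(u))$ for the closing bracket.
\end{lemma}

\begin{proof}
A heavy node owns its children and the descendants of its light children. It has at most $\sigma$ children, and each accounts for at most $\sigma$ owned nodes.

Both brackets of $u$ are in the same list, so the successor of $\str(u)$ has $\str(u)$ as a prefix. The successor of $\str(u)\#$, if there is one, is the opening bracket of the next sibling of $u$ or the closing bracket of its parent. In both cases the first difference is at position $d(\mathrm{parent}(u))+1$.
\end{proof}

We store each $\mathcal L(h)$ in an lcp tree, and give {\em every} bracket, including the last, the value stated in Lemma~\ref{lem:lists}. A bracket therefore keeps its value when it moves to another list. Each node is linked with its two brackets, and the root of the lcp tree is linked with $h$. By climbing from a bracket we find its list and its position in that list in $O(\log\sigma)$ time. The lists take $O(n)$ space in total.

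\subsection{Reaching a Heavy Child}\label{sub:child}

A node with one heavy child keeps a pointer to it. When a node gets a second heavy child, it allocates an array of $\sigma$ cells. From then on each of its heavy children is written in the cell indexed by the first letter of its edge. Light children are never entered.

The array is not initialized (compare~\cite[Exercise 2.12]{AHU74}). Nodes are numbered consecutively as they are created. We accept the content of cell $a$ only if it is the number of a heavy child of this node whose edge begins with $a$, which is checked in constant time. So a heavy child is recorded, or found from its letter, in constant time.

The heavy nodes form a tree. Its non-root leaves have disjoint sets of at least $\sigma$ descendants, so there are at most $2n/\sigma$ of them. Hence at most $2n/\sigma$ nodes have two or more heavy children. The number of heavy children of a node never decreases, so all the arrays ever allocated take $O(n)$ space.

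\subsection{Searching}

Start with $h$ at the root. While $h$ has a heavy child $u$ whose edge begins with $P[d(h)+1]$ and which has $d(u)<m$, move to $u$. As in a Patricia trie~\cite{M68}, the rest of the edge is not checked. When the walk stops, find the first bracket $Y\ge P$ in $\mathcal L(h)$ by Lemma~\ref{lem:mm}.

\begin{lemma}\label{lem:query}
The pattern occurs if and only if $Y$ exists and begins with $P$. In that case $Y=\str(z)$, where $z$ is the highest node whose string begins with $P$.
\end{lemma}

\begin{proof}
If $P$ does not occur, then no bracket begins with $P$. Suppose that it occurs. On the path from the root to $z$, the nodes with $d(u)<m$ are the proper ancestors of $z$. The walk follows this path and stops at the last heavy one among them, which is the owner of $z$. So $\str(z)\in\mathcal L(h)$. It is the smallest bracket beginning with $P$, and hence the smallest bracket that is at least $P$.
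\end{proof}

The walk takes $O(m)$ time, and by Lemma~\ref{lem:lists} the search takes $O(m+\log\sigma)$ time. The node $z$ stores one occurrence, and a traversal of its subtree lists all of them in $O(occ)$ time.

\section{When the Text Grows}\label{sec:update}

Suppose that the oracle has added a leaf $x$ with parent $v$, and let $H$ be the set of nodes that were heavy before the extension. We first update the lists as though $H$ were still the set of heavy nodes, and then correct for the one node that may have become heavy.

\subsection{Inserting the New Brackets}

Update the parent pointers and the search trees of children. A new $v$ takes its stored occurrence from $x$. Let $w$ be a sibling adjacent to $x$; if $v$ is new, this is its other child. Let $\mathcal L(h)$ be the list containing the brackets of $w$.

Insert the two brackets of $x$ just before the opening bracket of $w$ or just after its closing bracket, according to the order of $x$ and $w$. If $v$ is new, also insert its brackets around those of $w$ and $x$, and change the value of the closing bracket of $w$ to $d(v)$.

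For $w$ and for each new node, the lowest proper ancestor in $H$ is $h$. So all the lists are now correct with respect to $H$.

\subsection{When a Node Becomes Heavy}

Let $g$ be the child of $h$ on the path to $x$. It is found by looking up letter $d(h)+1$ of $\str(x)$ among the children of $h$. Note that $g\notin H$.

\begin{lemma}\label{lem:one}
No node outside $H$, other than $g$, is heavy after the extension.
\end{lemma}

\begin{proof}
Only ancestors of $x$ gain descendants, and those above $g$ are in $H$. If $g$ is new, then the only node below it on the path to $x$, if any, is the leaf $x$, which is light. If $g$ is old, then it had at most $\sigma-1$ proper descendants, and now has at most $\sigma+1$. Since $g$ has at least two children, each node below $g$ has at most $\sigma-1$ proper descendants.
\end{proof}

If $g$ has a heavy child, then $g$ is heavy. This happens only when $g=v$ is new and $w\in H$. Otherwise all the brackets of the descendants of $g$ are in $\mathcal L(h)$, and $g$ is heavy exactly when at least $2\sigma$ items lie strictly between its own two brackets. Their positions in the list decide this.

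If $g$ is heavy, the nodes that change owner are the proper descendants of $g$ that $h$ has owned until now. So we cut out the part of $\mathcal L(h)$ strictly between the brackets of $g$, using two splits and one concatenation, and make it $\mathcal L(g)$. We mark $g$ as heavy and record it as a heavy child of $h$, as in Section~\ref{sub:child}. If $g=v$ is new and $w\in H$, then $g$ replaces $w$ there, and $w$ is recorded as the only heavy child of $g$.

The whole update is a constant number of operations on balanced trees with $O(\sigma^2)$ items, so it takes $O(\log\sigma)$ time. Together with Section~\ref{sec:online}, this proves the suffix trist theorem of~\cite{CKL15}.

\begin{theorem}\label{thm:online}
Suppose that a linear-space suffix tree over $\Sigma$ can be maintained under text extensions in deterministic worst-case time $f(n,|\Sigma|)$. Then there is an index that (1) has size $O(n)$, (2) performs a text extension in $O(f(n,|\Sigma|)+\log|\Sigma|)$ time, and (3) answers a query of length $m$ in $O(m+\log|\Sigma|)$ time, plus $O(occ)$ to list all the occurrences. All these bounds are deterministic and worst-case.
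\end{theorem}

\section{Conclusions}

Both theorems of Cole, Kopelowitz and Lewenstein follow from the binary search of Manber and Myers, once the pattern has been confined to a list whose length is polynomial in $|\Sigma|$. For a static text, a table of letter counts and the rule (\ref{eq:rule}) do this without a suffix tree. For a growing text, a walk over the heavy nodes does it, and the lists are kept up to date by one cut per letter at most. The rank table does not extend directly to the online setting, since one new suffix can change entries in all its columns. It would be interesting to know whether some dynamic form of it gives worst-case bounds without a suffix tree oracle.

\begin{thebibliography}{99}

\bibitem{AHU74}
A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman.
{\em The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{AKLL05}
A.~Amir, T.~Kopelowitz, M.~Lewenstein and N.~Lewenstein.
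Towards real-time suffix tree construction. In {\em Proc. SPIRE}, 2005.

\bibitem{BGS17}
P.~Bille, I.~L. G{\o}rtz and F.~R. Skjoldjensen.
Deterministic indexing for packed strings. In {\em Proc. CPM}, 2017. arXiv:1612.01748.

\bibitem{BI13}
D.~Breslauer and G.~F. Italiano.
Near real-time suffix tree construction via the fringe marked ancestor problem. {\em J. Discrete Algorithms}, 18:32--48, 2013.

\bibitem{CKL15}
R.~Cole, T.~Kopelowitz and M.~Lewenstein.
Suffix trays and suffix trists: structures for faster text indexing. {\em Algorithmica}, 72(2), 2015. arXiv:1311.1762.

\bibitem{CLRS09}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest and C.~Stein.
{\em Introduction to Algorithms}, 3rd edition, Chapters 13 and 14. MIT Press, 2009.

\bibitem{FM05}
P.~Ferragina and G.~Manzini.
Indexing compressed text. {\em J. ACM}, 52(4), 2005.

\bibitem{FG15}
J.~Fischer and P.~Gawrychowski.
Alphabet-dependent string searching with wexponential search trees. In {\em Proc. CPM}, 2015. arXiv:1302.3347.

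\bibitem{G12}
T.~Gagie.
Sequential-access FM-indexes. arXiv:1205.1195, 2012.

\bibitem{GMR06}
A.~Golynski, J.~I. Munro and S.~S. Rao.
Rank/select operations on large alphabets: a tool for text indexing. In {\em Proc. SODA}, 2006.

\bibitem{HK99}
M.~R. Henzinger and V.~King.
Randomized fully dynamic graph algorithms with polylogarithmic time per operation. {\em J. ACM}, 46(4), 1999.

\bibitem{KSB06}
J.~K\"arkk\"ainen, P.~Sanders and S.~Burkhardt.
Linear work suffix array construction. {\em J. ACM}, 53(6), 2006.

\bibitem{KLAAP01}
T.~Kasai, G.~Lee, H.~Arimura, S.~Arikawa and K.~Park.
Linear-time longest-common-prefix computation in suffix arrays and its applications. In {\em Proc. CPM}, 2001.

\bibitem{KN26}
G.~Kucherov and Y.~Nekrich.
Real-time string indexing in optimal time. arXiv:2611.13950, 2026.

\bibitem{MM93}
U.~Manber and G.~Myers.
Suffix arrays: a new method for on-line string searches. {\em SIAM J. Comput.}, 22(5):935--948, 1993.

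\bibitem{M68}
D.~R. Morrison.
PATRICIA: practical algorithm to retrieve information coded in alphanumeric. {\em J. ACM}, 15(4), 1968.

\bibitem{MNN17}
J.~I. Munro, G.~Navarro and Y.~Nekrich.
Fast compressed self-indexes with deterministic linear-time construction. arXiv:1707.01743, 2017.

\bibitem{OV11}
A.~Orlandi and R.~Venturini.
Space-efficient substring occurrence estimation. In {\em Proc. PODS}, pages 95--106, 2011.

\bibitem{T83}
R.~E. Tarjan.
{\em Data Structures and Network Algorithms}, Chapter 4. SIAM, 1983.

\bibitem{W73}
P.~Weiner.
Linear pattern matching algorithms. In {\em Proc. 14th Symposium on Switching and Automata Theory}, 1973.

\end{thebibliography}

\end{document}
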